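\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\cv}{\mathbf{C}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\disc}{\mathbb{D}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Decay of the squeezing function]{A short proof of the Forn\ae ss--Rong theorem on the squeezing function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof that the squeezing function has no positive lower bound near a smooth pseudoconvex boundary point in $\cv^3$ at which two non-tangent complex curves have high order of contact. The order only has to exceed the Bloom--Graham type, rather than twice the type.
\end{abstract}

\maketitle

\section{Introduction}

The squeezing function grew out of work of Liu, Sun and Yau \cite{LSY} and of Yeung \cite{Y}, and was defined by Deng, Guan and Zhang \cite{DGZ}. Write $\ball(r)=\{x\in\cv^n:|x|<r\}$. For a point $p$ of a bounded domain $\Omega\subset\cv^n$, the value $s_\Omega(p)$ is the supremum of the numbers $s>0$ for which some injective holomorphic map $f:\Omega\to\cv^n$ satisfies
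$$f(p)=0,\qquad \ball(s)\subset f(\Omega)\subset\ball(1).$$

This function has a positive lower bound on every bounded convex domain \cite{KZ}. According to a recent preprint \cite{PW}, the same holds on smoothly bounded pseudoconvex domains of finite type in $\cv^2$. In $\cv^3$, Forn\ae ss and Rong \cite[Theorem 1]{FR} showed that there is no such bound near a smooth pseudoconvex point of Bloom--Graham type $d$ at which two non-tangent smooth complex curves have order of contact greater than $2d$. We give a simpler proof of their theorem, in the following stronger form.

\begin{thm}\label{T:main}
Let $\Omega\subset\cv^3$ be a bounded domain whose boundary is smooth and pseudoconvex near a point $q$, and has Bloom--Graham type $d<\infty$ at $q$. Suppose that two smooth complex curves through $q$, with different tangent lines, have order of contact at least $m$ with $\partial\Omega$ at $q$, where $m>d$. Then there are points $p_\delta\in\Omega$, at distance comparable to $\delta$ from both $q$ and $\partial\Omega$, such that for every $\epsilon>0$ and all small $\delta>0$,
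$$s_\Omega(p_\delta)\le C_\epsilon\,\delta^{\frac1d-\frac1m-\epsilon}.$$
In particular, $\liminf_{p\to q}s_\Omega(p)=0$.
\end{thm}

\begin{rmk}
The case $m=2d+1$ is \cite[Theorem 1]{FR}. Taking $\epsilon=\frac1{2d}$ there gives the rate $\delta^{\frac{1}{2d(2d+1)}}$ of \cite[Remark 1]{FR}. For $m>d$, a proof is sketched in \cite[Theorem 3]{FR} under an extra positivity assumption on the leading term of the defining function.
\end{rmk}

The overall plan is that of Forn\ae ss and Rong. There are large analytic discs in the directions of the two curves, there is no large disc in a certain third direction, and the convexity of the ball turns this into a bound for $s_\Omega$. The difficulty lies in the second statement. In \cite{FR} it rests on a normal form, built by repeated changes of coordinates and defining function and an analysis of the Levi form, and on a localization lemma for the Kobayashi metric. We need neither. Instead we show that, along a disc centered near the boundary, the defining function has small Taylor coefficients, and then we read off one coefficient.

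Pseudoconvexity enters only through the familiar inequality \eqref{E:levi}, of the kind used by Diederich and Forn\ae ss \cite{DF} to construct bounded exhaustion functions. Related estimates for discs are Fu's lower bound for the Kobayashi metric in the normal direction \cite{Fu}, and Edigarian's power lower bound at points of finite D'Angelo type \cite{E}, which also works with Taylor polynomials. None of these results is used below.

Section \ref{S:prelim} contains the definitions and a lemma on polynomials. The theorem is proved in Section \ref{S:proof}.

\section{Preliminaries}\label{S:prelim}

Smooth means $C^\infty$. Let $\rho$ be a smooth defining function of $\Omega$ near $q$. The \textit{order of contact} at $q$ of a complex submanifold through $q$ is the order to which the restriction of $\rho$ vanishes at $q$. It does not depend on the choice of $\rho$. The \textit{Bloom--Graham type} $d$ is the largest order of contact of a smooth complex hypersurface \cite{BG}. The complex tangent hyperplane shows that $d\ge2$. Put
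$$\partial\rho(x)Y=\sum_j\frac{\partial\rho}{\partial x_j}(x)Y_j,\qquad
\mathcal L(x;Y)=\sum_{j,k}\frac{\partial^2\rho}{\partial x_j\partial\bar x_k}(x)Y_j\overline{Y_k}.$$
Pseudoconvexity near $q$ means that $\mathcal L(x;Y)\ge0$ whenever $x\in\partial\Omega$ is near $q$ and $\partial\rho(x)Y=0$.

Let $\disc$ be the unit disc, with variable $\tau$, and let $\|\cdot\|$ be the $C^2$ norm on $\overline\disc$. We write $a\lesssim b$ for $a\le Cb$. Constants, and the meaning of ``$\delta$ small'', may depend on $\Omega$, on $\epsilon$ and on the choices fixed in the proof. They never depend on $\delta$ or on the maps $\phi$ and $f$ below.

\begin{lem}\label{L:poly}
Fix $N$. Let $T$ be a real polynomial in $\tau,\bar\tau$ of degree at most $N$, and let $\eta\ge0$. If
$$T(0)\ge-\eta,\qquad T\le\eta\ \text{ on }\overline\disc,\qquad T_{\tau\bar\tau}\ge-\eta\ \text{ on }\overline\disc,$$
then $\|T\|\le C_N\eta$.
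\end{lem}

\begin{proof}
Otherwise, dividing by $\|T\|$ and passing to a limit in the finite-dimensional space of such polynomials, we find $T$ with $\|T\|=1$ which satisfies the hypotheses with $\eta=0$. This $T$ is subharmonic and nonpositive on $\disc$, and $T(0)=0$. The maximum principle gives $T=0$, a contradiction.
\end{proof}

\section{Estimate of the squeezing function}\label{S:proof}

Let $\Omega$ and $q$ be as in Theorem \ref{T:main}. The implicit function theorem supplies all the normalization we need.

\begin{lem}\label{L:coord}
On a neighborhood $U$ of $q$ there are bounded holomorphic coordinates $(z,t)\in\cv^2\times\cv$ centered at $q$, and a defining function
\begin{equation}\label{E:rho}
\rho(z,t)=\Re t+\psi(z)+(\Im t)\,A(z,\Im t),
\end{equation}
where $\psi$ and $A$ are smooth with bounded derivatives and $A(0,0)=0$, such that:
\begin{enumerate}
\item[(i)] $\psi(z)=P(z)+O(|z|^{d+1})$, where $P$ is a real homogeneous polynomial of degree $d$ with a nonzero part $P_{ab}$ of bidegree $(a,b)$ in $(z,\bar z)$, for some $a,b\ge1$;
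\item[(ii)] for all $x\in U$ and $Y\in\cv^3$,
\begin{equation}\label{E:levi}
\mathcal L(x;Y)\ge-C\,|Y|\,|\partial\rho(x)Y|.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Choose coordinates in which $\{t=0\}$ has order of contact $d$. After multiplying $t$ by a constant, $\Omega$ is given near $0$ by $\Re t+\Psi(z,\Im t)<0$, where $\Psi$ vanishes at $0$ together with its gradient. Writing $\Psi(z,v)=\psi(z)+vA(z,v)$ gives \eqref{E:rho}. Take for $U$ a small box in which every point can be moved to $\partial\Omega\cap U$ by changing $\Re t$.

(i) The function $\psi(z)=\rho(z,0)$ vanishes to order $d$; let $P$ be its leading term. If $P$ had no mixed part, then $P=\Re H$ with $H$ holomorphic and homogeneous of degree $d$. Then \eqref{E:rho} would give $\rho(z,-H(z))=O(|z|^{d+1})$, contrary to the definition of $d$.

(ii) Neither side of \eqref{E:levi} depends on $\Re t$, so we may assume that $x\in\partial\Omega$. Since $|\rho_t|\ge\frac12$, the number $\mu=\partial\rho(x)Y/\rho_t(x)$ satisfies $|\mu|\le2|\partial\rho(x)Y|\lesssim|Y|$. The vector $Y'=Y-(0,\mu)$ is complex tangent at $x$, so
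$$\mathcal L(x;Y)\ge\mathcal L(x;Y')-C|Y||\mu|\ge-2C\,|Y|\,|\partial\rho(x)Y|.\qedhere$$
\end{proof}

Set $p_\delta=(0,-\delta)$. Since $\rho(p_\delta)=-\delta$, its distances to $q$ and to $\partial\Omega$ are comparable to $\delta$. Fix $\epsilon>0$ and let $\delta$ be small.

Consider a holomorphic map $\phi:\disc\to\Omega$ with $\phi(0)=p_\delta$. Because $\Omega$ is bounded, the Cauchy estimates give $r_0>0$, independent of $\phi$ and $\delta$, such that $\phi$ maps $\{|\tau|<2r_0\}$ into $U$. Applied again in the coordinates $(z,t)$, they show that the derivatives of $\phi$ of each order are uniformly bounded on $\{|\tau|\le r_0\}$. The same is then true of $\rho\circ\phi$.

\begin{lem}\label{L:flat}
For every such $\phi$, the Taylor coefficients of $u=\rho\circ\phi$ at $0$ of degree at most $d$ are $O(\delta^{1-\epsilon})$.
\end{lem}

\begin{proof}
On $\{|\tau|\le r_0\}$ we have $u<0$, and \eqref{E:levi} gives
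$$u_{\tau\bar\tau}=\mathcal L(\phi;\phi')\ge-C|u_\tau|.$$
Fix an integer $N\ge\max(d,d/\epsilon)$, and put $r=\delta^{1/N}$ and $w(\tau)=u(r\tau)$. Then $w(0)=-\delta$, and on $\overline\disc$ we have $w<0$ and $w_{\tau\bar\tau}\ge-Cr|w_\tau|$.

Let $T$ be the Taylor polynomial of $w$ at $0$ of degree $N$. The derivatives of $w$ of order $N+1$ are $O(r^{N+1})$, so $\|w-T\|\lesssim\delta$. Hence, on $\overline\disc$,
$$T(0)=-\delta,\qquad T\le C\delta,\qquad T_{\tau\bar\tau}\ge-C(\delta+r\|T\|).$$
Lemma \ref{L:poly} yields $\|T\|\lesssim\delta+r\|T\|$. Since $r$ is small, $\|T\|\lesssim\delta$, and so all coefficients of $T$ are $O(\delta)$. The Taylor coefficients of $u$ of degree $k\le d$ are therefore $O(\delta r^{-k})$, and $\delta r^{-k}\le\delta^{1-d/N}\le\delta^{1-\epsilon}$.
\end{proof}

\begin{lem}\label{L:disc}
Fix $X\in\cv^2$ with $P_{ab}(X)\neq0$. If $\phi:\disc\to\Omega$ is holomorphic, $\phi(0)=p_\delta$, and $\phi'(0)=(\beta X,0)$ with $\beta>0$, then $\beta^d\lesssim\delta^{1-\epsilon}$.
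\end{lem}

\begin{proof}
Near $0$ write $\phi=(F,h)$, with $F=\beta\tau X+O(\tau^2)$ and $h=-\delta+\sum_{j\ge1}h_j\tau^j$. By \eqref{E:rho} and Lemma \ref{L:coord}(i),
\begin{equation}\label{E:expand}
\rho\circ\phi=\Re h+\beta^dP(\tau X)+(\Im h)\,A(F,\Im h)+O(|\tau|^{d+1}).
\end{equation}
Both $\Im h$ and $A(F,\Im h)$ vanish at $\tau=0$, and the Taylor coefficients of the latter up to degree $d$ are uniformly bounded. So, for $k\le d$, the coefficients of degree $k$ of their product are $O(\sum_{j<k}|h_j|)$.

We compare coefficients in \eqref{E:expand}, using Lemma \ref{L:flat} on the left. For $1\le k<d$, the coefficient of $\tau^k$ gives
$$|h_k|\lesssim\delta^{1-\epsilon}+\sum_{j<k}|h_j|,$$
and so $|h_k|\lesssim\delta^{1-\epsilon}$ by induction. The mixed monomial $\tau^a\bar\tau^b$, of degree $d$, does not occur in $\Re h$. Its coefficient gives
$$\beta^d|P_{ab}(X)|\lesssim\delta^{1-\epsilon}+\sum_{j<d}|h_j|\lesssim\delta^{1-\epsilon}.\qedhere$$
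\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Parametrize the two curves by $\gamma_1,\gamma_2$, with $\gamma_j(0)=0$, $\gamma_j'(0)\ne0$ and $|\rho(\gamma_j(\tau))|\lesssim|\tau|^m$. Since $m>1$, we have $\gamma_j'(0)=(X_j,0)$, and $X_1,X_2$ form a basis of $\cv^2$. As $P_{ab}$ is homogeneous and nonzero, we can fix
$$X=c_1X_1+c_2X_2,\qquad |c_1|+|c_2|=1,\qquad P_{ab}(X)\ne0.$$

Put $\lambda=c\,\delta^{1/m}$, with $c>0$ a small constant, and $\phi_j(\tau)=\gamma_j(\lambda\tau)+(0,-\delta)$. For $\tau\in\disc$, the point $\phi_j(\tau)$ lies in $U$, and by \eqref{E:rho},
$$\rho(\phi_j(\tau))=\rho(\gamma_j(\lambda\tau))-\delta\le C\lambda^m-\delta<0.$$
Thus $\phi_j$ maps $\disc$ into $\Omega$, with $\phi_j(0)=p_\delta$ and $\phi_j'(0)=(\lambda X_j,0)$.

Now let $f$ be injective and holomorphic on $\Omega$, with $f(p_\delta)=0$ and $\ball(s)\subset f(\Omega)\subset\ball(1)$. The Schwarz lemma gives $|(f\circ\phi_j)'(0)|\le1$, so the vector
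$$V=c_1(f\circ\phi_1)'(0)+c_2(f\circ\phi_2)'(0)=f'(p_\delta)(\lambda X,0)$$
has $|V|\le1$. Hence $\phi(\tau)=f^{-1}(s\tau V)$ maps $\disc$ into $\Omega$, with $\phi(0)=p_\delta$ and $\phi'(0)=(s\lambda X,0)$. By Lemma \ref{L:disc}, $(s\lambda)^d\lesssim\delta^{1-\epsilon}$. Taking the supremum over $f$ and $s$, we obtain
$$s_\Omega(p_\delta)\lesssim\delta^{\frac{1-\epsilon}{d}-\frac1m}\le\delta^{\frac1d-\frac1m-\epsilon}.$$
Since $m>d$, the exponent is positive when $\epsilon$ is small.
\end{proof}

\begin{rmk}
The hypothesis $m>d$ cannot be weakened to $m\ge d$. For even $d$, the domain $\{|z_1|^d+|z_2|^d+|t|^2<1\}$ has type $d$ at $(0,0,1)$, and the lines through this point in the $z_1$ and $z_2$ directions have order of contact $d$. The domain is convex, so its squeezing function has a positive lower bound \cite{KZ}.
\end{rmk}

\begin{rmk}
The dimension was used only to find $X$ in the span of the tangent vectors $X_j$. The same proof therefore works in $\cv^n$, $n\ge3$, for finitely many smooth curves with order of contact at least $m>d$, provided $P$ is not pluriharmonic on the span of their tangent vectors. This is automatic when these vectors span the complex tangent space at $q$.
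\end{rmk}

\end{document}
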